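\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\newcommand{\aaa}{{\mathcal A}}
\newcommand{\bb}{{\mathcal B}}
\newcommand{\ff}{\mathcal F}
\newcommand{\g}{\mathcal G}
\newcommand{\N}{\mathbb N}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{obs}{Observation}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\title{Matching down-sets by swapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Frankl and Kupavskii proved that the smaller of two down-sets can be mapped
injectively into the larger one so that every set is disjoint from its image.
We give a very short proof of this theorem. It starts from an arbitrary
injection and repairs it one element at a time, using only the fact that a
union of two matchings is bipartite. The same argument proves the weighted
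version of the theorem, as well as Berge's theorem on pairing the members of a
single down-set.
\end{abstract}

\section{Introduction}

We write $[n]:=\{1,\ldots,n\}$ and denote by $2^{[n]}$ the collection of all
subsets of $[n]$. A \emph{family} is a subset of $2^{[n]}$. It is
\emph{intersecting} if any two of its members have a common element.

\begin{defi}
A family is a \emph{down-set} if it is closed under taking subsets, and an
\emph{up-set} if it is closed under taking supersets inside $[n]$.
\end{defi}

Down-sets and up-sets are negatively correlated.

\begin{thm}[Harris \cite{H}, Kleitman \cite{K}]\label{thmhk}
For every up-set $\aaa\subset 2^{[n]}$ and every down-set $\bb\subset 2^{[n]}$,
\begin{equation}\label{eqhk}
2^n|\aaa\cap\bb|\le|\aaa||\bb|.
\end{equation}
\end{thm}

One consequence of \eqref{eqhk} is that an intersecting family can occupy at
most half of a down-set. Berge found a structural reason for this.

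\begin{thm}[Berge \cite{B}]\label{thmberge}
Let $\bb\subset 2^{[n]}$ be a down-set. If $|\bb|$ is even, then $\bb$ splits
into pairs of disjoint sets. If $|\bb|$ is odd, then
$\bb\setminus\{\emptyset\}$ does.
\end{thm}

Another proof is due to Daykin, Hilton and Mikl\'os \cite{DHM}. Berge's
motivation was Chv\'atal's conjecture \cite{C}, which says that some largest
intersecting subfamily of a down-set consists of all its members through one
point. The conjecture was recently proved by Chang, Liu and Liu \cite{CLL};
see also Ellis, Filmus and Friedgut \cite{EFF}.

The subject of this note is the following counterpart of
Theorem~\ref{thmberge} for two families.

\begin{thm}[Frankl and Kupavskii {\cite[Theorem 5]{FK}}]\label{thmmain}
Let $\ff,\g\subset 2^{[n]}$ be down-sets with $|\ff|\le|\g|$. Then there is an
injection $\phi:\ff\to\g$ such that $F\cap\phi(F)=\emptyset$ for all $F\in\ff$.
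\end{thm}

In other words, the bipartite Kneser graph of $\ff$ and $\g$ has a matching
that covers $\ff$.

The only earlier proof that we know of is the original one. It first
strengthens the statement to integer-valued monotone functions and equalizes
their total weights. It then applies induction on $n$, projecting along one
coordinate. To lift the resulting weighted matching, it uses a claim on partial
orientations of bipartite multigraphs with prescribed outdegrees, which is
proved by a second induction.

Our proof needs no weights, projections or orientations. It keeps the two
families as they are and only exchanges sets that differ in a single element.
We give it in Section~\ref{sec2}, where we also see that it proves the weighted
statement of \cite{FK}. In Section~\ref{sec3} we obtain Theorem~\ref{thmberge}
in the same way and deduce Theorem~\ref{thmhk}.

Two ingredients come from earlier work. The proof in \cite{FK} also treats one
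element at a time, and our colouring does the job of its orientation claim.
The standard Observation~\ref{obs} below is used in \cite{FK} to prove Berge's
theorem, where it is applied to two pairings supplied by induction. What we add
is the choice of the two matchings: one is an arbitrary pairing, and the other
joins $A$ to $A\setminus\{x\}$. This turns the induction into a rearrangement.

\section{Proof of Theorem~\ref{thmmain}}\label{sec2}

\begin{obs}\label{obs}
The union of two matchings is a bipartite graph.
\end{obs}

Indeed, the edges of any cycle alternate between the two matchings, so there
is no odd cycle.

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Take a table with two columns and $|\g|$ rows. In any order, write the members
of $\ff$ in the left column and those of $\g$ in the right column, one per
cell. Unused cells of the left column stay blank. We must rearrange each column
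so that no element of $[n]$ occurs twice in a row; then $\phi(F)$ is the set
next to $F$.

Fix $x\in[n]$ and consider two matchings on the cells. The first joins the two
cells of each row. The second joins each cell holding a set $A\ni x$ to the
cell of the same column that holds $A\setminus\{x\}$; this cell exists because
$\ff$ and $\g$ are down-sets. By Observation~\ref{obs}, we can colour the cells
black and white so that joined cells get different colours.

Whenever a set $A\ni x$ lies in a white cell, swap it with its partner
$A\setminus\{x\}$, which lies in a black cell. Now $x$ occurs only in black
cells, and hence at most once in each row. Swapped sets differ only in $x$, so
every other element occurs in exactly the same cells as before. Therefore,
doing this for $x=1,\ldots,n$ in turn gives the required table.
\end{proof}

{\bf Example.} Let $\ff=\{\emptyset,1,2,12\}$ and $\g=\{\emptyset,1,2,3\}$,
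where $12$ stands for $\{1,2\}$, and so on. Stars mark the black cells for the
coming step. After two steps, the sets in every row are disjoint.
\[
\begin{array}{c|c}
\emptyset^*&\emptyset\\ 1&1^*\\ 2&3^*\\ 12^*&2
\end{array}
\quad\xrightarrow{\ x=1\ }\quad
\begin{array}{c|c}
1^*&\emptyset\\ \emptyset&1^*\\ 2^*&3\\ 12&2^*
\end{array}
\quad\xrightarrow{\ x=2\ }\quad
\begin{array}{c|c}
12&\emptyset\\ \emptyset&1\\ 2&3\\ 1&2
\end{array}
\]

Nothing in the proof requires the entries of a column to be distinct. Let
$\N:=\{0,1,2,\ldots\}$. Call $f:2^{[n]}\to\N$ \emph{monotone} if
$f(A)\le f(A\setminus\{x\})$ whenever $x\in A$, and let $|f|$ be the sum of all
values of $f$.

\begin{thm}[Frankl and Kupavskii {\cite[Theorem 11]{FK}}]\label{thmweight}
Let $f,g:2^{[n]}\to\N$ be monotone, with $|f|\le|g|$. Then there is a function
$p:2^{[n]}\times 2^{[n]}\to\N$ such that
\begin{itemize}
\item[(i)] $p(X,Y)=0$ whenever $X\cap Y\ne\emptyset$;
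\item[(ii)] $\sum_{X,Y}p(X,Y)=|f|$;
\item[(iii)] $\sum_Y p(X,Y)=f(X)$ for all $X$, and $\sum_X p(X,Y)\le g(Y)$ for
all $Y$.
\end{itemize}
\end{thm}

\begin{proof}
Use a table with $|g|$ rows, and write each set $A$ exactly $f(A)$ times in the
left column and $g(A)$ times in the right column. In the second matching, join
the $j$-th copy of $A\ni x$ in a column to the $j$-th copy of $A\setminus\{x\}$
in that column, which exists by monotonicity. The rest of the proof above is
unchanged. Let $p(X,Y)$ be the number of rows of the final table that read
$(X,Y)$. Then (i) holds because no element occurs twice in a row. Conditions
(ii) and (iii) hold because each column has kept its entries and the right
column has no blank cell.
\end{proof}

\section{Other proofs}\label{sec3}

\begin{proof}[Proof of Theorem~\ref{thmberge}]
Write the members of $\bb$ in rows of two cells, with one additional row
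consisting of a single cell $c$ if $|\bb|$ is odd. For $x=1,\ldots,n$ in turn,
colour and swap as in Section~\ref{sec2}, but now join each set $A\ni x$ to
$A\setminus\{x\}$ wherever the latter lies. If $c$ is present, make it white at
every step, interchanging the two colours if necessary. After step $x$, the
element $x$ occurs at most once in each row and does not occur in $c$, and
later steps do not move it. In the end each row of two cells holds disjoint
sets, and $c$, if present, holds $\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmhk}]
Let $f$ equal $2^n$ on $\bb$ and $0$ elsewhere, and let $g$ be the constant
$|\bb|$. Both functions are monotone and $|f|=|g|$, so Theorem~\ref{thmweight}
gives a function $p$. If $X\in\aaa$ and $p(X,Y)\ne0$, then
$X\subset[n]\setminus Y$, and thus $[n]\setminus Y\in\aaa$. By (iii),
\[
2^n|\aaa\cap\bb|=\sum_{X\in\aaa}\sum_Y p(X,Y)
\le\sum_{Y:\,[n]\setminus Y\in\aaa}g(Y)=|\aaa||\bb|.\qedhere
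\]
\end{proof}

\section{Concluding remarks}

One can also go in the opposite direction and derive Theorem~\ref{thmmain} from
\eqref{eqhk} and Hall's marriage theorem. We have not seen this derivation in
print, but it is natural and may well be known. Given $\mathcal S\subset\ff$,
let $\mathcal U$ be the up-set generated by $\mathcal S$, and put
$\mathcal D:=\{[n]\setminus U:U\in\mathcal U\}$. Then $\mathcal D$ is a
down-set, and $\mathcal D\cap\g$ consists of the members of $\g$ that are
disjoint from some member of $\mathcal S$. Applying \eqref{eqhk} to
$\mathcal U,\ff$ and to $2^{[n]}\setminus\mathcal D,\g$ gives
\[
|\mathcal S|\le|\mathcal U\cap\ff|\le 2^{-n}|\mathcal U||\ff|
\le 2^{-n}|\mathcal D||\g|\le|\mathcal D\cap\g|,
\]
which is Hall's condition. This route leaves the work to two theorems that need
proofs of their own. The argument of Section~\ref{sec2} uses neither of them
and, as we have seen, proves the correlation inequality along the way.

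The argument is also an algorithm. It builds the matching in $n$ rounds, each
of which two-colours a union of paths and even cycles on $2|\g|$ vertices.

\end{document}
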